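\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\CP}{\mathit{CP}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A universal magic factor: sharp comparison of dependent and independent
sums, with applications to compound Poisson approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a sum of arbitrary real random variables and let $T$ be the sum of
independent variables with the same marginals. We prove that the Kolmogorov
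distance between $S$ and $T$ is at most $C\eps\log(e/\eps)$. Here $C$ is an
absolute constant and $\eps\le1$ is either of two dependence coefficients: a
correlation ratio, controlled by the maximal correlation between complementary
subfamilies, or the norm of a coupling of Stein--Chen type. For each
coefficient this order is the best possible. Nothing is assumed about the
number, moments, supports or rarity of the summands, and the dependence need
not be local. Consequently, Zaitsev's compound Poisson bound and Arak's form of
Kolmogorov's uniform limit theorem extend to dependent summands. We apply the
results to associated events with arbitrary weights, to Gaussian exceedances
and to mixing sequences.
\end{abstract}

\section{Introduction and overview}

Suppose that $X_1,\dots,X_n$ are weakly dependent and that the probabilities
$p_i=P(X_i\ne0)$ are small. Elementary bounds on the distance between their sum
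and a compound Poisson law add one error term for each summand, so they grow
with $\lambda=\sum p_i$. For indicators, the Stein--Chen method removes this
growth by a ``magic factor'' $1/\lambda$ (Barbour, Holst and Janson (1992)).
The problem of doing the same for general summands goes back to Le Cam (1960).

For compound Poisson laws, the general Stein factor of Barbour, Chen and Loh
(1992) is exponentially large in $\lambda$. The improvements by Barbour and
Utev (1999) and Barbour and Xia (2000) impose aperiodicity, tail or
monotonicity conditions on the compounding law. Under positive or negative
association, Newman (1980) and Boutsikas and Koutras (2000) compare the sum
directly with a sum of independent variables, but their bounds add up all the
covariances; see also Daly (2013). Peyre (2010, Lemma 4.1.2) compares
characteristic functions in terms of maximal correlations. Our starting point
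is the paper of Boutsikas and Vaggelatou (2010), who showed that Lindeberg's
method can produce a magic factor from the second differences of the
approximating law. They treat $k$-dependent summands in $\mathbb Z_+$, and
their bound has a remainder that again grows with $\lambda$.
\v Cekanavi\v cius and Novak (2022) survey the subject.

For independent summands and the Kolmogorov distance $\dK$ there is a complete
answer. Zaitsev (1983) proved that the compound Poisson error is at most
$C\max p_i$, whatever the distributions. Arak (1981) proved that every sum of
$n$ i.i.d.\ variables is within $Cn^{-2/3}$ of an infinitely divisible law.

We show that the error caused by dependence has an equally universal bound. If
$S=\sum X_i$ and $T$ is the sum of independent copies of the $X_i$, then
\begin{equation}\label{main}
\dK(S,T)\le C\eps\log(e/\eps),\qquad \eps=\min(\kappa,\gamma,1).
\end{equation}
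The coefficient $\kappa$ measures how well additive functions of the remaining
variables predict that a partial sum lies in an interval. In particular,
\eqref{main} holds with $\eps$ equal to the maximal correlation between
complementary subfamilies. The coefficient $\gamma$ is defined by couplings.
For weighted sums of associated or negatively associated indicators it is at
most the operator norm of the correlation matrix minus the identity. For each
coefficient, the logarithm in \eqref{main} is necessary. The summands need not
be rare, so \eqref{main} transfers normal, stable and compound Poisson
approximations alike from the independent to the dependent case.

Both proofs use Lindeberg's method with the summands replaced in random order.
The proof for $\kappa$ is a chaining argument. The proof for $\gamma$ rests on
a smoothness factor that is defined for every law on the line and that we
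bound, through an entropy estimate, for every sum of independent variables. We
do not optimize constants. No analogue of \eqref{main} holds in total variation
(Remark \ref{rtv}), but for summands in $\mathbb Z_+$ we obtain a total
variation bound that loses only a factor $\log^2(e+ES)$.

Section \ref{s2} contains the definitions and auxiliary lemmas. Sections
\ref{s3} and \ref{s4} prove \eqref{main} and its optimality, for $\kappa$ and
$\gamma$ respectively. Section \ref{s5} gives the applications.

\section{Preliminary results}\label{s2}

The letters $C,c$ denote positive absolute constants. Let $X=(X_1,\dots,X_n)$
be a real random vector. Let $Y_i,Y_i'$ have the law of $X_i$, all these
variables being independent of each other and of $X$. For
$A\subseteq[n]=\{1,\dots,n\}$ and $h>0$ put
\[
S_A=\sum_{i\in A}X_i,\qquad T_A=\sum_{i\in A}Y_i,\qquad
\Lambda_A(h)=\sum_{i\in A}E\min\Bigl(1,\frac{(Y_i-Y_i')^2}{h^2}\Bigr),
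\]
and define $T_A'$ likewise from the $Y_i'$. We omit the subscript when $A=[n]$.
The function $\Lambda_A$ is continuous and decreases to $0$. The variable $Z$
is standard normal and independent of everything else, and $N_h$ is the law of
$hZ$. We set $\omega(x)=x\log(e/x)$ for $0<x\le1$, $\omega(0)=0$, and
$\omega(x)=1$ for $x>1$. This function is nondecreasing and concave.

\subsection{Probability metrics and concentration functions}

For a finite signed measure $M$, let $\|M\|=|M|(\mathbb R)$ and
$|M|_{\mathrm K}=\sup_x|M(-\infty,x]|$. For probability laws,
$\dK(\mu,\nu)=|\mu-\nu|_{\mathrm K}$, $\dTV(\mu,\nu)=\frac12\|\mu-\nu\|$ and
$Q(\mu,h)=\sup_x\mu[x,x+h]$. We use the same notation for random variables.
Note that $Q(\mu,th)\le\lceil t\rceil Q(\mu,h)$ for $t>0$. We have
\begin{equation}\label{esseen}
Q(T_A,h)\le C\Lambda_A(h)^{-1/2},\qquad P(|T_A-T_A'|>h)\le\Lambda_A(h).
\end{equation}
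The first inequality is Esseen's (1968) form of the Kolmogorov--Rogozin
inequality. The second follows by truncating the symmetric variables $Y_i-Y_i'$
at $h$ and using Chebyshev's inequality. The next lemma is standard.

\begin{lemma}\label{smooth}
For $h>0$, we have $\dK(S,T)\le2\dK(S+hZ,T+hZ)+8Q(T,h)$.
\end{lemma}

\begin{proof}
Let $D(x)=P(S\le x)-P(T\le x)$, $d=\sup|D|$, $q=Q(T,h)$ and
$r=P(|Z|\le2)\ge3/4$. For $0\le y\le4h$ we have $D(x+y)\ge D(x)-4q$. Hence
$ED(x+2h-hZ)\ge rD(x)-4q-(1-r)d$. In the same way,
$ED(x-2h-hZ)\le rD(x)+4q+(1-r)d$. Now let $|D(x)|$ approach $d$.
\end{proof}

\subsection{A universal smoothness factor}

Call $w:\mathbb R\to[0,\infty)$ a \emph{gauge} if it is bounded, Borel, even
and subadditive, and $w(0)=0$. For a probability law $\mu$, let
$\Delta_a\mu=\delta_a*\mu-\mu$. The \emph{smoothness factor} of $\mu$ is the
gauge
\[
w_\mu(a)=\sup_{h\in2^{\mathbb Z}}Q(\mu,h)^{1/4}\,\|\Delta_a\mu*N_h\|.
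\]

\begin{lemma}\label{second}
If $\mu_1,\mu_2,\mu_3$ are probability laws and
$w=w_{\mu_1}+w_{\mu_2}+w_{\mu_3}$, then
\[
|\Delta_a\Delta_b(\mu_1*\mu_2*\mu_3)|_{\mathrm K}\le41\,w(a)w(b),
\qquad a,b\in\mathbb R.
\]
\end{lemma}

\begin{proof}
Let $M$ be the measure on the left, $M_h=M*N_h*N_h$ and
$q(h)=\min_lQ(\mu_l,h)$. Take $h<h'$ in $2^{\mathbb Z}$, and label the laws so
that $Q(\mu_3,h')=q(h')$. With $r^2=2(h'^2-h^2)$,
\[
M_h-M_{h'}=(\Delta_a\mu_1*N_h)*(\Delta_b\mu_2*N_h)*(\mu_3-\mu_3*N_r).
\]
Also $|\mu_3-\mu_3*N_r|_{\mathrm K}\le EQ(\mu_3,r|Z|)\le3q(h')$. Therefore
\begin{equation}\label{step}
|M_h-M_{h'}|_{\mathrm K}\le3q(h')q(h)^{-1/2}w(a)w(b).
\end{equation}
Start from any $h_0\in2^{\mathbb Z}$. While $q(h_j)<1/2$, let $h_{j+1}$ be the
least element of $2^{\mathbb Z}$ with $q(h_{j+1})\ge2q(h_j)$. Once
$q(h_j)\ge1/2$, make one last step to any larger $h_{j+1}\in2^{\mathbb Z}$.
Since $q(2h)\le2q(h)$, every step has $q(h_{j+1})\le4q(h_j)$. Add the
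inequalities \eqref{step} and let the last scale tend to infinity. As
$\|M_h\|\to0$ when $h\to\infty$, we get
\[
|M_{h_0}|_{\mathrm K}\le12\,w(a)w(b)\sum_jq(h_j)^{1/2}
\le\frac{12}{1-2^{-1/2}}\,w(a)w(b).
\]
Finally let $h_0\to0$.
\end{proof}

We write $\mathbb H$ for Shannon entropy and $\mathbb I$ for mutual
information, with natural logarithms.

\begin{lemma}\label{entropy}
Let $V=\sum_{i=1}^na_i\xi_i$, where the $a_i$ are real and the $\xi_i$ are
independent and uniform on $\{0,1\}$. Let $\nu_i$ be the law of $V-a_i\xi_i$.
Then
\[
\sum_iw_{\nu_i}(a_i)^2\le C\qquad\text{and}\qquad
\sum_i\|\Delta_{a_i}\nu_i\|^2\le8\,\mathbb H(V).
\]
\end{lemma}

\begin{proof}
For $h\ge0$ put $r_i(h)=\|\Delta_{a_i}\nu_i*N_h\|$. Each conditional law of
$V+hZ$ given $\xi_i$ differs from the unconditional law by $r_i(h)/2$ in norm.
Pinsker's inequality and the independence of the $\xi_i$ give
\begin{equation}\label{pinsker}
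\sum_ir_i(h)^2\le8\sum_i\mathbb I(\xi_i;V+hZ)\le8\,\mathbb I(\xi;V+hZ).
\end{equation}
The case $h=0$ is the second assertion.

Let $h>0$ and $q=Q(V,h)$. By \eqref{esseen},
$\sum_i\min(1,a_i^2/h^2)\le N:=Cq^{-2}$. In particular, $L=\{i:|a_i|>h\}$ has
at most $N$ elements. Choose a maximal $J\subseteq L$ such that any two of the
$2^{|J|}$ subset sums of $(a_j)_{j\in J}$ are more than $h$ apart. Then
$q\le2^{-|J|}$. By maximality, for each $i\in L$,
\[
a_i=\sum_{j\in J}e_{ij}a_j+b_i,\qquad e_{ij}\in\{-1,0,1\},\quad|b_i|\le h.
\]
Put $b_i=a_i$ for $i\notin L$, $V_2=\sum_ib_i\xi_i$ and $V_1=V-V_2$. Then $V_1$
takes at most $(2N+1)^{|J|}$ values, and $\Var V_2\le Nh^2$. Since the normal
law maximizes entropy for a given variance,
\[
\mathbb I(\xi;V+hZ)\le\mathbb H(V_1)+\mathbb I(\xi;V_2+hZ)
\le|J|\log(2N+1)+\tfrac12\log(1+N)\le C\log^2(2/q).
\]

For $k\ge0$, let $r_{ik}$ be the supremum of $r_i(h)$ over the $h>0$ with
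$2^{-k-1}<Q(V,h)\le2^{-k}$, or $0$ if there are none. All the $r_i$ are
nonincreasing, so one sequence of values of $h$ gives the supremum for every
$i$. Thus \eqref{pinsker} yields $\sum_ir_{ik}^2\le C(k+1)^2$. As
$Q(\nu_i,h)\le2Q(V,h)$, we conclude that
$\sum_iw_{\nu_i}(a_i)^2\le C\sum_k2^{-k/2}(k+1)^2$.
\end{proof}

\begin{remark}
The passage from entropy to shifts in \eqref{pinsker} is familiar from random
walks on groups (Erschler and Karlsson (2010)). The maximal set $J$ is a
standard device of inverse Littlewood--Offord theory (Tao and Vu (2009)), and
the link between concentration and arithmetic structure underlies Arak's work.
For the relation between the largest atom of $V$ and its number of values, see
Jain, Sah and Sawhney (2021).
\end{remark}

\subsection{Dependence coefficients and couplings}

Let $\kappa=\kappa(X)$ be the least number such that
\begin{equation}\label{kappa}
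\Bigl|\Cov\Bigl(\one\{S_A\in J\},\sum_{i\notin A}g_i(X_i)\Bigr)\Bigr|
\le\kappa\,P(S_A\in J)^{1/2}\Bigl(\sum_{i\notin A}\Var g_i(X_i)\Bigr)^{1/2}
\end{equation}
for all $A\subseteq[n]$, all intervals $J$ and all bounded Borel $g_i$.
Equivalently, $\sum_{i\notin A}\Var P(S_A\in J\mid X_i)\le\kappa^2P(S_A\in J)$.
Passing to a subfamily does not increase $\kappa$.

Let $\rho^*$ be the supremum, over all $A$, of the correlations between square
integrable functions of $(X_i)_{i\in A}$ and of $(X_i)_{i\notin A}$. The
variance inequality below is due to Bradley (1992).

\begin{lemma}\label{rho}
If $\rho^*\le1/2$, then $\Var\sum_ig_i(X_i)\le3\sum_i\Var g_i(X_i)$ for bounded
$g_i$, and $\kappa\le2\rho^*$.
\end{lemma}

\begin{proof}
If $U$ and $V$ are the sums of $g_i(X_i)$ over $A$ and over its complement,
then $\Var(U+V)\le\frac32(\Var U+\Var V)\le3\Var(U-V)$. Averaging over all $A$
proves the first claim, which implies the second.
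\end{proof}

A \emph{coupling system} consists of random vectors $X^1,\dots,X^n$, defined on
one space with $X$, such that for every $i$
\begin{equation}\label{system}
X^i\text{ has the law of }X,\qquad X^i_i\text{ is independent of }X,\qquad
X_i\text{ is independent of }X^i.
\end{equation}
Thus $X^i$ resamples the $i$th coordinate and adjusts the others. Let
$\gamma=\gamma(X)$ be the infimum of the $\eps\ge0$ for which some coupling
system satisfies
\begin{equation}\label{gamma}
\sum_i\sum_{j\ne i}E\bigl[w_i(X_i^i-X_i)\,w_j(X_j^i-X_j)\bigr]
\le\eps\sum_iE\,w_i(Y_i-Y_i')^2
\end{equation}
for all gauges $w_1,\dots,w_n$. Norms of matrices are operator norms on
$\ell^2$.

\begin{lemma}\label{coupling}
{\rm(a)} Let $X_i=c_i+a_iI_i$, where $a_i,c_i$ are real and $I_i$ is an
indicator with variance $\sigma_i^2>0$. Suppose that, for each $i$, the laws of
$I=(I_1,\dots,I_n)$ given $I_i=0$ and given $I_i=1$ have a coupling in which
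the $j$th coordinates differ with probability at most $d_{ij}$, for all
$j\ne i$. Put $d_{ii}=0$. Then $\gamma\le\|(\sigma_id_{ij}/\sigma_j)_{i,j}\|$.

{\rm(b)} Suppose that $p_i=P(X_i\ne0)\le1/2$ for all $i$ and that, for some
graph on $[n]$, each $X_i$ is independent of the vector of the other variables
not adjacent to it. If $\sum_{j\sim i}\bigl(p_j+P(X_j\ne0\mid X_i)\bigr)\le b$
almost surely on $\{X_i\ne0\}$ for all $i$, then $\gamma\le2b$.
\end{lemma}

\begin{proof}
It is enough to construct each pair $(X,X^i)$, since the pairs can then be
glued along $X$.

(a) Draw $I_i$ and $I_i^i$ independently. If they agree, draw $I=I^i$ from the
conditional law, and otherwise use the given coupling. Then \eqref{system}
holds. With $u_i=w_i(a_i)$, the left side of \eqref{gamma} is at most
$2\sum_{i,j}\sigma_i^2d_{ij}u_iu_j$, and the sum on the right equals
$2\sum_i\sigma_i^2u_i^2$.

(b) Let $X^i$ be a conditionally independent copy of $X$ given
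$(X_j:j\ne i,\ j\not\sim i)$. Then \eqref{system} holds. Put $v_i=w_i(X_i)$. By
subadditivity, the left side of \eqref{gamma} is at most
$2\sum_i\sum_{j\sim i}(Ev_iv_j+Ev_iEv_j)$. Apply
$2v_iv_j\le v_i^2\one\{X_j\ne0\}+v_j^2\one\{X_i\ne0\}$ to $X$, and the same
inequality to $Y$. This bounds the last expression by $2b\sum_iEv_i^2$. Finally,
$Ew_i(Y_i-Y_i')^2\ge2(1-p_i)Ev_i^2\ge Ev_i^2$.
\end{proof}

\subsection{Lindeberg's method in random order}\label{lind}

Let $U_1,\dots,U_n$ be independent, uniform on $(0,1)$ and independent of all
other variables. Put $B_s=\{i:U_i\le s\}$ and $A_s=[n]\setminus B_s$. For a
bounded Borel $f$, the polynomial $\Phi(s)=Ef(S_{A_s}+T_{B_s})$ satisfies
$\Phi(0)=Ef(S)$ and $\Phi(1)=Ef(T)$. The expectation is affine in each of the
probabilities $P(i\in B_s)$, so
\begin{equation}\label{derivative}
\Phi'(s)=\sum_iE\bigl[f(M_i+Y_i)-f(M_i+X_i)\bigr],\qquad
M_i=S_{A_s\setminus\{i\}}+T_{B_s\setminus\{i\}}.
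\end{equation}
Note that the $i$th integrand does not involve $U_i$.

To bound $\dK(S,T)$ in terms of an upper bound $\eps>0$ for $\kappa$ or
$\gamma$, we may assume that
\begin{equation}\label{scale}
\Lambda(h)=\eps^{-2}\quad\text{for some }h>0.
\end{equation}
Indeed, append to $X$ more than $\eps^{-2}$ centered normal variables of
variance $v$, independent of each other and of $X$. Then \eqref{scale} holds by
continuity. Conditioning on the new variables in $A$ and using Jensen's
inequality shows that $\kappa$ does not increase. Nor does $\gamma$: for an old
index leave the new coordinates unchanged, and for a new index resample only
that coordinate. Finally, $\dK$ is lower semicontinuous under weak convergence,
so we can let $v\to0$.

Under \eqref{scale} we take $f(x)=P(x+hZ\le z)$, where $z\in\mathbb R$. Lemma
\ref{smooth} and \eqref{esseen} give
\begin{equation}\label{reduction}
\dK(S,T)\le2\sup_z\int_0^1|\Phi'(s)|\,ds+C\eps.
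\end{equation}

\section{Approximation for sums with a small correlation ratio}\label{s3}

\begin{theorem}\label{thk}
For every real random vector $X$,
\[
\dK(S,T)\le C\,\omega(\kappa).
\]
In particular, $\dK(S,T)\le C\,\omega(\rho^*)$.
\end{theorem}

\begin{proof}
The second bound follows from the first and Lemma \ref{rho}. It suffices to
prove $\dK(S,T)\le C\eps L$ when $\kappa\le\eps$, $0<\eps\le1/4$ and
$L=\log(1/\eps)$. Take $h$ and $f$ as in Section \ref{lind}, and write
$\Lambda_B=\Lambda_B(h)$. Inserting the factor $\one\{i\in B_s\}/s$ in the
$i$th term of \eqref{derivative} gives $\Phi'(s)=-ER(B_s)/s$, where, for a
fixed set $B$ with complement $A$,
\[
R(B)=\sum_{i\in B}E\bigl[f(S_A+T_{B\setminus\{i\}}+X_i)-f(S_A+T_B)\bigr].
\]
In Steps 1--3 the set $B$ is fixed and $i$ ranges over $B$.

\emph{Step 1: likelihood ratios.} The variable $W=T_B+hZ$ has a smooth positive
density. Let $G$ be its distribution function and put
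\[
\Theta=G(z-S_A),\qquad\eta(B)=E[\Theta(1-\Theta)].
\]
Let $\ell_i(\cdot,x)$ be the density on $(0,1)$ of
$G(T_{B\setminus\{i\}}+x+hZ)$. Since $G(W)$ is uniform, $E\ell_i(t,Y_i)=1$.
Conditioning on $X$ gives
\[
R(B)=E\Psi(\Theta),\qquad\text{where}\quad
\Psi(t)=\sum_i\int_0^t(\ell_i(r,X_i)-1)\,dr,\quad\Psi(0)=\Psi(1)=0.
\]
For $t<t'$ we have $\Psi(t')-\Psi(t)=\sum_ig_i(X_i)$ with the centered
functions $g_i(x)=P(t<G(W)\le t'\mid Y_i=x)-(t'-t)$. The $Y_i$ are independent,
so Bessel's inequality gives $\sum_i\Var g_i(Y_i)\le t'-t$. As $\Theta$ is a
monotone function of $S_A$, \eqref{kappa} implies, for every interval $J$,
\begin{equation}\label{increment}
\bigl|E\bigl[\one\{\Theta\in J\}(\Psi(t')-\Psi(t))\bigr]\bigr|
\le\eps\sqrt{P(\Theta\in J)(t'-t)}.
\end{equation}

The squared Hellinger distance $\int(\sqrt u-\sqrt v)^2$ between the normal
densities with variance $h^2$ and means $x,x'$ is
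$2-2e^{-(x-x')^2/(8h^2)}$. It is jointly convex in $(u,v)$ and is unchanged by
the map $G$. Hence
\[
\sum_i\int_0^1E\bigl(\sqrt{\ell_i(t,Y_i)}-1\bigr)^2dt\le2\Lambda_B.
\]
Put $m_i=\min(\ell_i,4)-1$ and
\[
\alpha(t)^2=\sum_iEm_i(t,Y_i)^2,\qquad
\beta(t)=-\sum_iEm_i(t,Y_i)=\sum_iE(\ell_i(t,Y_i)-4)_+ .
\]
Since $m_i^2\le9(\sqrt{\ell_i}-1)^2$ and
$(\ell_i-4)_+\le2(\sqrt{\ell_i}-1)^2$, we obtain
\begin{equation}\label{ab}
\int_0^1\alpha^2\le18\Lambda_B,\qquad\int_0^1\beta\le4\Lambda_B.
\end{equation}

\emph{Step 2: discretization.} Let $\mathcal P$ be a finite partition of
$(0,1]$ into intervals, and let $(\Theta^-,\Theta^+]$ be the cell containing
$\Theta$. Let $\pi(t)$ be the probability that $\Theta$ lies in the same cell
as $t$. For fixed $t$, the event $\{\Theta^-<t\le\Theta\}$ says that $S_A$ lies
in an interval, and its probability is at most $\pi(t)$. From
$\ell_i-1\ge m_i$ and \eqref{kappa} we get
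\[
E[\Psi(\Theta)-\Psi(\Theta^-)]
\ge\int_0^1E\Bigl[\one\{\Theta^-<t\le\Theta\}\sum_im_i(t,X_i)\Bigr]dt
\ge-\int_0^1\bigl(\eps\sqrt\pi\,\alpha+\pi\beta\bigr).
\]
The same lower bound holds for $E[\Psi(\Theta^+)-\Psi(\Theta)]$. Moreover,
$\int\pi\le\max_{J\in\mathcal P}|J|$. By \eqref{ab} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{sandwich}
|R(B)|\le\max_\pm|E\Psi(\Theta^\pm)|
+5\eps\Bigl(\Lambda_B\max_{J\in\mathcal P}|J|\Bigr)^{1/2}
+\max_{J\in\mathcal P}\int_J\beta.
\end{equation}
The partition with a single cell gives
\begin{equation}\label{crude}
|R(B)|\le5\eps\sqrt{\Lambda_B}+4\Lambda_B.
\end{equation}

\emph{Step 3: chaining.} Let $\mathcal P_k$ divide $(0,1]$ into $2^k$ intervals
of equal mass for the density $1+\beta/(1+4\Lambda_B)$. The total mass is at
most $2$, so each $J\in\mathcal P_k$ has $|J|\le2^{1-k}$ and
$\int_J\beta\le2^{1-k}(1+4\Lambda_B)$. Let $\Theta_k^\pm$ be the endpoints of
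the cell of $\mathcal P_k$ containing $\Theta$.

Each $J\in\mathcal P_k$ is the union of two cells of $\mathcal P_{k+1}$. The
difference $\Psi(\Theta_{k+1}^-)-\Psi(\Theta_k^-)$ vanishes if $\Theta$ is in
the left one. If $\Theta$ is in the right one, it equals the increment of
$\Psi$ over the left one. The case of $\Theta^+$ is symmetric. So
\eqref{increment} gives
\[
\bigl|E[\Psi(\Theta_{k+1}^\pm)-\Psi(\Theta_k^\pm)]\bigr|
\le\eps\sum_{J\in\mathcal P_k}\sqrt{P(\Theta\in J)\,|J|}.
\]
Put $\tau=\eta(B)^{1/2}\le1/2$. By Markov's inequality, the cells contained in
$[\tau,1-\tau]$ have total probability at most $2\tau$. The other cells have
total length at most $2\tau+2^{2-k}$. The Cauchy--Schwarz inequality, applied
to each group, bounds the last sum by $3\eta(B)^{1/4}+2^{1-k/2}$.

Now add over $0\le k<K=\lceil3\log_2(1/\eps)\rceil$ and use \eqref{sandwich}
with $\mathcal P_K$. Since $\Psi(\Theta_0^\pm)=0$ and
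$\Lambda_B\le\eps^{-2}$, we obtain
\begin{equation}\label{fine}
|R(B)|\le C\eps\bigl(1+L\,\eta(B)^{1/4}\bigr).
\end{equation}

\emph{Step 4: a first bound.} As $E\Lambda_{B_s}=s\eps^{-2}$, \eqref{crude}
gives $|\Phi'(s)|\le5s^{-1/2}+4\eps^{-2}$. The integral of this over
$(0,\eps^3)$ is at most $C\eps$. For $s\ge\eps^3$ use \eqref{fine}. By
\eqref{reduction},
\begin{equation}\label{almost}
\dK(S,T)\le C\eps L\Bigl(1+\sup_z\int_{\eps^3}^1
\bigl(E\eta(B_s)\bigr)^{1/4}\,\frac{ds}s\Bigr).
\end{equation}
In particular, $\dK(S,T)\le C\eps L^2$ for every family with $\kappa\le\eps$.
Applied to subfamilies, this gives $\dK(S_A,T_A)\le C\eps L^2$ for all $A$.

\emph{Step 5: removal of one logarithm.} Let $W'=T_B'+hZ'$ be an independent
copy of $W$. By Step 4,
\[
\eta(B)=P(W\le z-S_A<W')\le EQ(T_A,|W-W'|)+C\eps L^2.
\]
For $\eps^3\le s\le1$ choose $h_s\ge h$ with $\Lambda(h_s)=s^{-2/3}$. Outside
an event of probability at most $\Lambda_B(h_s)$ we have
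$|W-W'|\le h_s(1+|Z-Z'|)$, by \eqref{esseen}. Therefore
\[
\eta(B)\le\Lambda_B(h_s)+CQ(T_A,h_s)+C\eps L^2.
\]
Now take $B=B_s$. Then $E\Lambda_B(h_s)=s^{1/3}$. By Markov's inequality,
$\Lambda_A(h_s)\ge s^{-2/3}/2$ except with probability at most $2s$, and in
that case $Q(T_A,h_s)\le Cs^{1/3}$. Thus
$E\eta(B_s)\le C(s^{1/3}+\eps L^2)$. The integral in \eqref{almost} is then at
most $C(1+\eps^{1/4}L^{3/2})\le C$.
\end{proof}

\begin{proposition}\label{sharpk}
For every sufficiently small $\eps>0$ there is a pair $(X_1,X_2)$ with
$\kappa\le\rho^*\le\eps$ and $\dK(S,T)\ge c\,\omega(\eps)$.
\end{proposition}

\begin{proof}
Let $N=\lceil1/(2\eps)\rceil$ and let $(X_1,-X_2)$ have the density
$1+N^{-1}\sum_{k=1}^N\sin2\pi k(v-u)$ at $(u,v)\in[0,1]^2$. Its marginals are
uniform. Its nonconstant Fourier coefficients have modulus at most $1/(2N)$, so
$\kappa\le\rho^*\le\eps$. On the other hand,
\[
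P(S\le0)-P(T\le0)=\frac1N\sum_{k=1}^N\int_0^1(1-t)\sin2\pi kt\,dt
=\frac1{2\pi N}\sum_{k=1}^N\frac1k.\qedhere
\]
\end{proof}

\begin{remark}
The worst case for any number of summands is therefore, up to a constant, the
worst case for two. The logarithm is that of the main triangle projection
(Kwapie\'n and Pe\l czy\'nski (1970)), and Step 3 is a Rademacher--Menshov
decomposition. Step 5 is a form of the noise stability of weighted majority
(Benjamini, Kalai and Schramm (1999)).
\end{remark}

\section{Approximation for sums that admit a coupling}\label{s4}

\begin{theorem}\label{thg}
{\rm(a)} For every real random vector $X$,
\[
\dK(S,T)\le C\,\omega(\gamma).
\]
{\rm(b)} If the $X_i$ take values in $\mathbb Z_+$ and $ES<\infty$, then
$\dTV(S,T)\le C\gamma\log^2(e+ES)$.
\end{theorem}

\begin{proof}
Fix a coupling system, independent of $Y$ and $U$, that satisfies
\eqref{gamma} with some $\eps>0$. Write $\nabla_af(x)=f(x+a)-f(x)$, and put
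\[
\alpha_i=X_i^i-X_i,\qquad\beta_i=\sum_{j\in A_s\setminus\{i\}}(X_j^i-X_j).
\]
By \eqref{system}, $M_i+\beta_i+X_i^i$ has the law of $M_i+X_i$, while both
$M_i+X_i^i$ and $M_i+\beta_i+X_i$ have the law of $M_i+Y_i$. Thus
\eqref{derivative} becomes
\begin{equation}\label{hessian}
\Phi'(s)=-\frac12\sum_iE\,\nabla_{\alpha_i}\nabla_{\beta_i}f(M_i+X_i).
\end{equation}

(a) We may assume $\eps\le1/4$. Take $h$ and $f$ as in Section \ref{lind}. The
gauge $w_0(a)=\min(1,|a|/h)$ satisfies $|\nabla_a\nabla_bf|\le2w_0(a)w_0(b)$.
Subadditivity and \eqref{gamma} give
\begin{equation}\label{crude2}
|\Phi'(s)|\le\eps\Lambda(h)=1/\eps.
\end{equation}

We now prove that $|\Phi'(s)|\le C\eps/s$. Realize $Y_j$ as
$\tilde Y_j+a_j\xi_j$, where $\tilde Y_j$ and $\tilde Y_j+a_j$ are independent
copies of $X_j$, and $\xi_j$ is an independent uniform variable on $\{0,1\}$.
Let $\mathcal G$ be the $\sigma$-field generated by all the
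$U_j,\tilde Y_j,a_j$. Split $B_{s/2}$ into the three sets
\[
B^l=\{j:(l-1)s/6<U_j\le ls/6\},\qquad l=1,2,3.
\]
Let $\mu_l$ be the conditional law of $\sum_{j\in B^l}a_j\xi_j$ given
$\mathcal G$, and put $w=\sum_lw_{\mu_l}$.

Insert the factor $\one\{i\notin B_{s/2}\}/(1-s/2)$ in the $i$th term of
\eqref{hessian}, and integrate first over the $\xi_j$ with $j\in B_{s/2}$.
These variables enter only through $M_i$, and $f$ is a mixture of indicators of
half-lines. Lemma \ref{second} therefore gives
\[
|\Phi'(s)|\le C\,E\sum_{i\notin B_{s/2}}w(\alpha_i)w(\beta_i).
\]
The gauges $w_j=w\one\{j\notin B_{s/2}\}$ are $\mathcal G$-measurable, hence
independent of the coupling system. Also $A_s$ is disjoint from $B_{s/2}$. So
subadditivity and \eqref{gamma}, applied conditionally on $\mathcal G$, give
\begin{equation}\label{weights}
|\Phi'(s)|\le C\eps\sum_{l=1}^3E\sum_{i\notin B_{s/2}}w_{\mu_l}(a_i')^2,
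\end{equation}
where $a_i'$ is a copy of $a_i$ independent of $\mathcal G$.

Let $\mu_{l,i}$ be defined like $\mu_l$ but with the index $i$ omitted. It is
independent of $(U_i,a_i)$, and it equals $\mu_l$ when $i\notin B_{s/2}$. Hence
\begin{equation}\label{loo}
E\sum_{i\notin B_{s/2}}w_{\mu_l}(a_i')^2\le\sum_iE\,w_{\mu_{l,i}}(a_i)^2
=\frac6s\,E\sum_{i\in B^l}w_{\mu_{l,i}}(a_i)^2\le\frac Cs,
\end{equation}
where the last step is Lemma \ref{entropy}. This proves
$|\Phi'(s)|\le C\eps/s$. Use this for $s\ge\eps^2$ and \eqref{crude2} for
$s<\eps^2$. Then \eqref{reduction} gives (a).

(b) Let $f$ be the indicator of a set of integers. With $w_0(a)=\one\{a\ne0\}$,
the argument for \eqref{crude2} gives
$|\Phi'(s)|\le\eps\sum_iP(Y_i\ne Y_i')\le2\eps ES$. Next, repeat the proof of
\eqref{weights} and \eqref{loo} with the gauge $\|\Delta_a\mu\|$ in place of
$w_\mu(a)$. Lemma \ref{second} is replaced by
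$\|\Delta_a\Delta_b(\mu_1*\mu_2*\mu_3)\|\le\|\Delta_a\mu_1\|\,\|\Delta_b\mu_2\|$,
and we use the second assertion of Lemma \ref{entropy}. Conditioning does not
increase entropy, so $E\,\mathbb H(\mu_l)\le\mathbb H(T)$. Comparison with the
geometric law gives $\mathbb H(T)\le1+\log(1+ES)$. Hence
\[
|\Phi'(s)|\le C\eps\log(e+ES)\min(ES,1/s),
\]
and integration over $s$ gives (b).
\end{proof}

\begin{remark}\label{rtv}
Some loss in (b) is unavoidable. Take $m$ independent pairs of fair indicators,
each pair with correlation $\eps$, and give the $i$th indicator the weight
$2^i$. Then $\gamma\le\eps$ by Lemma \ref{coupling}(a), and $\rho^*=\eps$
because maximal correlation tensorizes. The sum determines all the indicators,
so $\dTV(S,T)\to1$ as $m\to\infty$.
\end{remark}

The logarithm in (a) is also necessary. This time it comes from summands on
many different scales.

\begin{proposition}\label{sharpg}
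For every sufficiently small $\eps>0$ there is a vector $X$ of two-valued
symmetric variables with $\gamma\le\eps$ and $\dK(S,T)\ge c\,\omega(\eps)$.
\end{proposition}

\begin{proof}
For $k=1,\dots,K$, take $2^k$ indices $j$ with weight $a_j=2^{-k}$. Let the
$\xi_j$ be independent uniform signs, $T=\sum_ja_j\xi_j$ and
$T_j=T-a_j\xi_j$.

Choose one index other than $j$ for each weight. The sum over the chosen
indices is uniform on the odd multiples of $2^{-K}$ in $(-1,1)$. So $T_j$ lies
in any half-open interval of length $2a_j$ with probability at most $a_j$. The
rest of $T_j$ has variance at most $3/4$, so it lies in $[-15/16,15/16]$ with
probability at least $1/8$. Hence the event $E_j=\{-a_j<T_j\le a_j\}$ has
$P(E_j)\ge a_j/8$ when $a_j\le1/16$.

Put $\tau_j=(2-|T_j|/a_j)_+$, so that $E\tau_j\le4a_j$ and $\tau_j\ge1$ on
$E_j$. With $\theta=2^{-K-2}$, define
\[
D=1+\theta\sum_j\xi_j(\tau_j-E\tau_j)\ge0.
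\]
Since $\tau_j$ does not depend on $\xi_j$, we have $ED=1$ and $ED\xi_i=0$. Let
$X$ have the law of $(a_j\xi_j)_j$ under the density $D$. Its marginals are
unchanged, so $T$ is the corresponding independent sum. Moreover,
\begin{equation}\label{lower}
P(S>0)-P(T>0)=\frac\theta2\sum_jE\bigl[(\tau_j-E\tau_j)\one_{E_j}\bigr]
\ge\frac\theta2\sum_j(1-4a_j)P(E_j)\ge\frac\theta2\Bigl(\frac{3(K-3)}{32}-1\Bigr).
\end{equation}

It remains to bound $\gamma$. Write
$\partial_jg=\frac12(g|_{\xi_j=1}-g|_{\xi_j=-1})$. For $i\ne j$ we have
$E|\partial_i\tau_j|\le E\tau_j\le4a_j$. If $a_i\le a_j$, then also
$|\partial_i\tau_j|\le(a_i/a_j)\one\{|T_j|<4a_j\}$. In both cases,
$E|\partial_i\tau_j|\le4\min(a_i,a_j)$.

Let $g$ be a function of $(\xi_j)_{j\ne i}$ that changes by at most $b_j$ when
$\xi_j$ changes. Under $D$, the difference of its conditional means given
$\xi_i=1$ and $\xi_i=-1$ is
\[
2E[D\xi_ig]=2\theta\Cov(\tau_i,g)+2\theta\sum_{j\ne i}E[\partial_i\tau_j\,\partial_jg].
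\]
The martingale decomposition gives
$|\Cov(\tau_i,g)|\le\sum_{j\ne i}E|\partial_j\tau_i|\,b_j/2$. So the difference
is at most $\sum_{j\ne i}d_{ij}b_j$, where $d_{ij}=8\theta\min(a_i,a_j)$.

By Kantorovich duality, for each $b\ge0$ the two conditional laws have a
coupling whose disagreement probabilities $d_j$ satisfy
$\sum_{j\ne i}b_jd_j\le\sum_{j\ne i}b_jd_{ij}$. The attainable vectors $(d_j)$
form a compact convex set. By the separation theorem, a single coupling has
$d_j\le d_{ij}$ for all $j\ne i$. Since
\[
\sum_j\min(a_i,a_j)\sqrt{a_j}=\sum_{k=1}^K2^{k/2}\min(a_i,2^{-k})\le6\sqrt{a_i},
\]
Lemma \ref{coupling}(a) and Schur's test give $\gamma\le48\theta$. Take the
least $K$ with $48\theta\le\eps$ and use \eqref{lower}.
\end{proof}

We now combine the two theorems with the results for independent summands. Put
$p_i=P(X_i\ne0)$, $p=\max p_i$, $\lambda=\sum p_i$ and
$F=\lambda^{-1}\sum_ip_i\,\mathcal L(X_i\mid X_i\ne0)$. Let $\CP(\lambda,F)$ be
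the compound Poisson law with rate $\lambda$ and compounding law $F$. Zaitsev's
(1983) theorem states that $\dK(T,\CP(\lambda,F))\le Cp$. Arak's (1981) theorem
states that, if the $Y_i$ are identically distributed, then
$\dK(T,\Pi)\le Cn^{-2/3}$ for some infinitely divisible law $\Pi$.

\begin{corollary}\label{cp}
Let $X$ be any real random vector and let $\eps=\min(\kappa,\gamma)$.

{\rm(a)} We have $\dK(S,\CP(\lambda,F))\le C(p+\omega(\eps))$.

{\rm(b)} If the $X_i$ are identically distributed, then
$\dK(S,\Pi)\le C(n^{-2/3}+\omega(\eps))$ for some infinitely divisible law
$\Pi$.

{\rm(c)} If the $X_i$ take values in $\mathbb Z_+$ and $ES<\infty$, then
$\dTV(S,\CP(\lambda,F))\le C(p+\gamma)\log^2(e+ES)$.
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from the triangle inequality. For (c), let the $K_i$
be independent and uniform on $[m]$, $m\ge2$, and put
$Y_{ik}=Y_i\one\{K_i=k\}$. These variables add up to $T$. By Lemma
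\ref{coupling}(b), their coupling coefficient is at most $2p$. The sum of
independent copies of them is within $\sum_ip_i^2/m$ of $\CP(\lambda,F)$ in
total variation (Le Cam (1960)). Apply Theorem \ref{thg}(b) to $(Y_{ik})$ and to
$X$, and let $m\to\infty$.
\end{proof}

\section{Applications}\label{s5}

\subsection{Associated and negatively associated events}

\begin{corollary}\label{assoc}
Let $I_1,\dots,I_n$ be nonconstant indicators, either associated or negatively
associated, with correlation matrix $\mathbf R$. Let $V_1,\dots,V_n$ be real
variables, independent of each other and of the indicators, and put
$X_i=I_iV_i$. Then, with $\eps=\|\mathbf R-\mathrm{Id}\|$,
\[
\dK(S,T)\le C\omega(\eps),\qquad\dK(S,\CP(\lambda,F))\le C(p+\omega(\eps)).
\]
\end{corollary}

\begin{proof}
The laws of $(I_j)_{j\ne i}$ given $I_i=0$ and given $I_i=1$ are stochastically
ordered. By Strassen's theorem they have a monotone coupling, for which
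$d_{ij}=|\Cov(I_i,I_j)|/\sigma_i^2$. The matrix in Lemma \ref{coupling}(a) is
then $\pm(\mathbf R-\mathrm{Id})$. Theorem \ref{thg}(a), applied conditionally
on the $V_i$, gives the first bound. Zaitsev's theorem gives the second.
\end{proof}

This is a covariance bound with a magic factor: $\eps$ is at most the largest
row sum $\max_i\sum_{j\ne i}|\mathbf R_{ij}|$, and no sum over all pairs
appears. For example, let $I_i$ indicate a run of $k$ successes starting at
trial $i$, in i.i.d.\ trials with success probability $q$. These indicators are
associated and $\mathbf R_{ij}\le q^{|i-j|}$. The compound Poisson error is thus
at most $C\omega(q)$, for all $n$, all $k$ and all weights.

\begin{remark}
The norm $\eps$ is the right quantity for each such family. Let $v$ be an
eigenvector of $\mathbf R$ with eigenvalue $1\pm\eps$ and take
$V_i=v_i/\sigma_i$, so that $\Var S/\Var T=1\pm\eps$. Joining $m$ independent
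copies of the family leaves $\eps$ unchanged. By the central limit theorem, the
distance is at least $c\min(1,\eps)$ for large $m$. We do not know whether the
full logarithm is needed under association.
\end{remark}

\subsection{Rare functions of a Gaussian vector}

\begin{corollary}\label{gauss}
Let $\zeta$ be a centered Gaussian vector with unit variances whose covariance
matrix has spectrum in $[\delta,M]$, where $0<\delta\le1/2$. Let each $X_i$ be
a Borel function of $\zeta_i$. Then
\[
\dK(S,\CP(\lambda,F))\le C\,\omega\bigl(\sqrt M\,p^{\delta/(4-2\delta)}\bigr).
\]
\end{corollary}

\begin{proof}
We may assume $p\le1/2$, and in \eqref{kappa} we may assume $g_i(0)=0$. Expand
$g_i(X_i)=\sum_kc_{ik}H_k(\zeta_i)$ in orthonormal Hermite polynomials. Let
$\Gamma$ be the covariance matrix of $(E[\zeta_i\mid\zeta_A])_{i\notin A}$.
Then $\|\Gamma\|\le M$ and $\Gamma_{ii}\le1-\delta$. By Schur's product
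inequality, the matrix with entries $(\Gamma_{ij})^k$ has norm at most
$M(1-\delta)^{k-1}$. Hence
\[
\Var E\Bigl[\sum_{i\notin A}g_i(X_i)\Bigm|\zeta_A\Bigr]
=\sum_{k\ge1}\sum_{i,j\notin A}c_{ik}c_{jk}(\Gamma_{ij})^k
\le2M\sum_{i\notin A}\sum_k(1-\delta)^kc_{ik}^2 .
\]
By Nelson's (1973) hypercontractive inequality, the inner sum is at most
$\|g_i(X_i)\|_{2-\delta}^2$. By H\"older's inequality, this is at most
$p^{\delta/(2-\delta)}Eg_i(X_i)^2$. Also $Eg_i(X_i)^2\le2\Var g_i(X_i)$. Thus
$\kappa^2\le4Mp^{\delta/(2-\delta)}$, and Corollary \ref{cp}(a) applies.
\end{proof}

The covariances need not be summable. For instance, the bound holds uniformly
in $n$ for the total excess $\sum_{i\le n}(\zeta_i-u)_+$ of any stationary
Gaussian sequence whose spectral density is bounded above and away from zero.

\subsection{Mixing sequences with clusters}

When rare events occur in clusters, we apply Theorem \ref{thk} to block sums.
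For a strictly stationary sequence $(X_i)_{i\in\mathbb Z}$, let $\rho^*(m)$ be
the maximal correlation between subfamilies whose index sets are at distance at
least $m$.

\begin{corollary}\label{mix}
Let $(X_i)$ be strictly stationary and nonnegative, with $p=P(X_0\ne0)$. For
all $n,m\ge1$ there is a compound Poisson law $\Pi$ such that
\[
\dK(X_1+\dots+X_n,\Pi)\le C\bigl((mp)^{1/4}+\omega(\rho^*(m))\bigr).
\]
\end{corollary}

\begin{proof}
We may assume $\rho^*(m)\le1/2$ and $0<mp\le6^{-4}$. Put
$r=\lfloor(mp)^{-3/4}\rfloor$. Divide $[n]$ into consecutive pairs of a long
block of length $2rm$ and a short block of length $m$. Discard the leftover
indices, at a cost of at most $3rmp$. Let $S_1,T_1,\Lambda_1$ refer to the
family of long block sums, and $S_2,T_2,\Lambda_2$ to the family of short block
sums, with $T_1$ and $T_2$ independent. By Theorem \ref{thk},
$\dK(S_l,T_l)\le\delta:=C\omega(\rho^*(m))$ for $l=1,2$.

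We claim that $\Lambda_2(h)\le8\Lambda_1(h)/r$ for all $h>0$. Put
$\varphi(x)=\min(1,x^2/h^2)$. A block sum $V$ is nonnegative and vanishes with
probability at least $1/2$. So
$E\varphi(V)\le E\varphi(V-V')\le2E\varphi(V)$ for an independent copy $V'$. A
long block, with sum $V$, contains $r$ blocks of length $m$ separated by gaps
of length $m$. Let $V_1,\dots,V_r$ be their sums and $N=\sum_j\varphi(V_j)$.
Then $EN\le rmp\le1$, and $EN^2\le4EN$ by Lemma \ref{rho}. Since
$\varphi(V)\ge\min(1,N)\ge N/2-N^2/16$, we get
$E\varphi(V)\ge rE\varphi(V_1)/4$. This proves the claim.

Suppose that $\Lambda_1(h)=r^{2/3}$ for some $h>0$. By \eqref{esseen},
$Q(T_1,h)\le Cr^{-1/3}$, and $P(|T_2-t|>h)\le8r^{-1/3}$ for some real $t$.
Hence both $S_1+S_2$ and $T_1+T_2$ are within $C(r^{-1/3}+\delta)$ of $T_1+t$.
If there is no such $h$, then $P(T_2\ne t)\le8r^{-1/3}$ for some $t$, and the
same conclusion holds. Finally, $T_1+T_2$ is within $Crmp$ of a compound
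Poisson law, by Zaitsev's theorem.
\end{proof}

Consider any stationary process with $\rho^*(m)\to0$, however slowly. By
Corollary \ref{mix}, the partial sums of a nonnegative function of its current
state are approximately compound Poisson as soon as the function is rarely
nonzero. The error is uniform in the function and in the number of terms.

\end{document}
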